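\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=0.92in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Sp}{\mathcal S}
\newcommand{\cT}{\mathcal T_\mu}
\newcommand{\E}{\mathbb E}
\newcommand{\II}{\mathbb I}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title[Exact Schatten Regularity of L\'evy Area]
{Exact Schatten Regularity of the L\'evy Area\\ of Continuous Semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Schatten regularity of the L\'evy area of an arbitrary
continuous semimartingale in a Hilbert space from the random eigenvalues
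$q_k$ of its quadratic variation. Almost surely, the area is trace class
if and only if $\sum_kq_k\log k<\infty$. When this series diverges, the
partial sums of the singular values obey a logarithmic law with the
universal constant $1/\pi$. When the tails of $(q_k)$ vary slowly, the
$j$th singular value is asymptotic to $(\pi j)^{-1}\sum_{k>j}q_k$.
For $2/3<p<1$, the area belongs to $\Sp_p$ exactly when the quadratic
variation does. This range is optimal: for every $p\le2/3$ we construct
a bounded martingale whose area is continuous in $\Sp_p$ and whose
quadratic variation lies outside $\Sp_p$. The lower bounds come from a
contour rotation in It\^o's formula for a logarithmic determinant and a
comparison of fractional powers of accretive operators. The
counterexample steers the eigenvalues of the Stratonovich self-integral.
\end{abstract}

\maketitle

\section{Introduction}

The rough path above a semimartingale has its iterated integral as
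second level \cite{Lyons,FH}. In a Hilbert space this integral is a
compact operator, and the decay of its singular values $s_j$ decides
which tensor norms are available for rough integration \cite{LLQ,GNS}.
The strongest of them, the projective norm, is the trace norm.

Zhao \cite{Zhao1} proved that the It\^o and Stratonovich cross integrals
of continuous semimartingales are continuous in time with values in the
little weak-trace ideal, so that $js_j\to0$. He also gave Wiener
processes for which this convergence is as slow as one wishes. That
theorem describes the worst case, and leaves open what happens for a
given process.

For Wiener processes the answer is now known. Dela Cruz--Oberhauser
\cite{DO} study the singular values of the area in finite dimensions.
In Hilbert space, Zhao \cite{Zhao2} obtains spectral counting
asymptotics, the Schatten classification, and an entropy condition on
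the covariance that characterizes the projective lift. In \cite{Zhao3}
he shows that the area generates the same operator ideal as the sequence
$j^{-1}\sum_{k\ge j}q_k$, where the $q_k$ are the eigenvalues of the
covariance. These results use a fixed basis in which the coordinates of
the process are independent. For a general semimartingale, the
eigenvalues and eigenvectors of the bracket are random and are not known
in advance. Moreover, the process can choose its directions so as to
cancel area that it has already produced. We know of no earlier lower
bound in this generality.

We show that the bracket nevertheless governs the area of every
continuous semimartingale, path by path. It determines whether the area
is trace class, it gives the rate and the constant in the weak-trace
regime, and it determines membership in $\Sp_p$ for $p>2/3$.
For $p\le2/3$ cancellation does occur, and the criterion fails. This
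threshold is absent from the Gaussian theory. We claim no novelty for
the Wiener case of our criteria.

The use of a determinant that is affine in the martingale directions is
taken from \cite{Zhao1}. Normalizing by a logarithmic determinant of the
bracket is familiar from self-normalized processes \cite{PLS}.
Rotating the ray on which a perturbation determinant is integrated is in
the spirit of the theory of Volterra operators \cite{GK}, and the
sectorial inequalities that we use go back to Kato \cite{Kato}; see also
\cite{BKS}. The new steps are an inequality showing that the negative
It\^o correction cannot cancel the drift when $2\cos(\pi p/2)<1$, an
absorption argument that turns this drift into the spectrum of the
bracket, and the construction for $p\le2/3$.

All Hilbert spaces are real and separable, and are complexified when
spectra are discussed. We write $(y\otimes x)h=y\langle x,h\rangle$ and
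$\Re X=(X+X^*)/2$. For a compact operator $X$ with singular values
$s_1(X)\ge s_2(X)\ge\cdots$, put
\[
 n_X(\lambda)=\#\{j:s_j(X)>\lambda\},\qquad
 \|X\|_p^p=\sum_js_j(X)^p,\qquad \Sp_p=\{X:\|X\|_p<\infty\}.
\]
The little weak-trace ideal $\Sp^0_{1,\infty}$ consists of the $X$ with
$js_j(X)\to0$, and carries the quasi-norm $\sup_jjs_j(X)$.

Fix $T>0$ and a filtration satisfying the usual conditions. A continuous
semimartingale in $H$ is a process $Z=M+D$, where $M$ is a continuous
local martingale with $M_0=0$ and $D$ is continuous, adapted and of
finite variation. No moments are assumed. Its operator bracket
$[Z]=[M]$ is nonnegative, increasing and continuous in $\Sp_1$
\cite{Metivier}. With $Z_{s,t}=Z_t-Z_s$ and
$\Delta_T=\{0\le s\le t\le T\}$, the It\^o and Stratonovich
self-integrals and the L\'evy area are
\[
 \II^{Z,\mathrm I}_{s,t}=\int_s^tZ_{s,r}\otimes dZ_r,\qquad
 \II^Z_{s,t}=\II^{Z,\mathrm I}_{s,t}+\tfrac12([Z]_t-[Z]_s),\qquad
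 A^Z_{s,t}=\tfrac12\bigl(\II^Z_{s,t}-(\II^Z_{s,t})^*\bigr).
\]
We take their versions in $C(\Delta_T;\Sp_2)$. The cross integrals of
two semimartingales $X,Y$ are blocks of the self-integrals of $Z=(X,Y)$.

\section{Main result and proof}

Given $Z$, write
\[
 Q_t=[Z]_t,\qquad q_k(t)=s_k(Q_t),\qquad \tau_j(t)=\sum_{k>j}q_k(t).
\]

\begin{theorem}\label{thm:main}
Let $Z$ be a continuous semimartingale in $H$, and let $L$ be any of
$A^Z$, $\II^Z$, $\II^{Z,\mathrm I}$. Statements
\textup{(i)}--\textup{(iv)} hold on a single event of probability one,
for all $t\in[0,T]$ and all $p\in(2/3,1)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,labelsep=.5em]
\item With an absolute constant $C$, for all sufficiently small
$\lambda>0$,
\begin{equation}\label{eq:count}
 \sup_{(s,s')\in\Delta_T}n_{L_{s,s'}}(\lambda)
 \le C\sum_k\log\Bigl(1+\frac{q_k(T)}\lambda\Bigr)+\lambda^{-p}.
\end{equation}
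The last term can be omitted if $Z$ is a local martingale. In
particular, $L\in C(\Delta_T;\Sp^0_{1,\infty})$.

\item $L_{0,t}\in\Sp_p$ if and only if $Q_t\in\Sp_p$.
If $Q_T\in\Sp_p$, then $L\in C(\Delta_T;\Sp_p)$.

\item $L_{0,t}\in\Sp_1$ if and only if $\sum_kq_k(t)\log k<\infty$.
If the series converges for $t=T$, then $L\in C(\Delta_T;\Sp_1)$.
Whenever it diverges,
\[
 \sum_{j\le n}s_j(L_{0,t})\sim\frac1\pi\sum_kq_k(t)\log\min\{k,n\}
 \qquad(n\to\infty).
\]

\item If $\tau_j(t)>0$ for all $j$ and $\tau_{2j}(t)/\tau_j(t)\to1$, then
\[
 j\,s_j(L_{0,t})\sim\frac{\tau_j(t)}\pi\qquad(j\to\infty).
\]
\end{enumerate}
The range of exponents in \textup{(ii)} is optimal:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,labelsep=.5em,start=5]
\item If $\dim H=\infty$ and $0<p\le2/3$, there is a bounded continuous
martingale $M$ in $H$, on a suitable filtered space, such that
\[
 A^M,\ \II^M\in C(\Delta_T;\Sp_p)\qquad\text{and}\qquad
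 [M]_T\notin\Sp_p\qquad\text{a.s.}
\]
\end{enumerate}
\end{theorem}

The upper bounds and continuity statements pass to cross integrals by
compression, so part~(i) contains \cite[Theorem~1(i)]{Zhao1} and adds a
rate. A single cross integral admits no lower bound in terms of the
brackets, since it vanishes if $X$ stops before $Y$ starts.
Part~(iv) contains \cite[Theorem~1(ii)]{Zhao1}. Indeed, if
$\alpha_i\downarrow0$ fast enough, the convex sequence
$\tau_j=\sum_{i\ge1}2^{-i}(1+j)^{-\alpha_i}$ varies slowly and decays
more slowly than any prescribed null sequence. Every semimartingale with
these bracket tails is then an example. For instance, on the event where
$q_k(t)\sim k^{-1}(\log k)^{-a}$ with $a>1$,
\[
 s_j(L_{0,t})\sim\frac1{\pi(a-1)\,j(\log j)^{a-1}},
\]
and $L_{0,t}$ is trace class precisely when $a>2$.
For Wiener processes with infinite-rank covariance, \cite{Zhao3} gives
the equivalence in (ii) for all $0<p<1$, so the example in (v) cannot be
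of this kind. The It\^o integral is absent from (v) because its
symmetric part is $-Q/2$ up to rank one.

We use the standard inequalities \cite{Simon,McCarthy}
\begin{equation}\label{eq:sv}
 \begin{gathered}
 n_{X+Y}(\lambda+\lambda')\le n_X(\lambda)+n_Y(\lambda'),\qquad
 \Bigl|\sum_{j\le n}s_j(X)-\sum_{j\le n}s_j(Y)\Bigr|\le\|X-Y\|_1,\\
 \|X+Y\|_p^p\le\|X\|_p^p+\|Y\|_p^p\qquad(0<p\le1).
 \end{gathered}
\end{equation}

We first remove the finite-variation part. Put $V_t=\tr Q_t$,
$A_t=A^M_{0,t}$ and
\[
 K_t=\II^M_{0,t}=A_t+\tfrac12M_t\otimes M_t.
\]
Integration by parts gives
\[
 \II^Z_{s,t}-\II^M_{s,t}=D_{s,t}\otimes M_{s,t}
 +\int_s^tZ_{s,r}\otimes dD_r-\int_s^tdD_r\otimes M_{s,r}.
\]
Let $\omega_t=t+V_t+\operatorname{Var}_{[0,t]}D$. After a time change by
$V$, the Burkholder--Davis--Gundy inequality and Kolmogorov's criterion
give $\|Y_{s,t}\|\le C_\gamma(\omega_t-\omega_s)^\gamma$ for
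$Y\in\{M,Z\}$ and every $\gamma<1/2$, with $C_\gamma<\infty$ a.s.
Let $S_l$ be the left Riemann sum of $\int_s^tY_{s,r}\otimes dD_r$ over
$2^l$ intervals of equal $\omega$-length, so that $S_0=0$. Then
$S_{l+1}-S_l$ is a sum of $2^l$ rank-one operators of norm
$O(2^{-l(1+\gamma)})$, uniformly in $(s,t)$. By \eqref{eq:sv}, the
integral is uniformly bounded in $\Sp_p$ once $p(1+\gamma)>1$.
Since $\II^M_{s,t}=K_t-K_s-M_s\otimes M_{s,t}$, we obtain
\begin{equation}\label{eq:reduction}
 L_{s,t}=A_t-A_s-c\,(Q_t-Q_s)+\mathcal R_{s,t}+\mathcal E_{s,t},\qquad
 \sup_{\Delta_T}\|\mathcal E_{s,t}\|_p<\infty\quad(p>2/3).
\end{equation}
Here $c=1/2$ for the It\^o integral and $c=0$ otherwise,
$\mathcal R_{s,t}$ has rank at most two, and $\mathcal E=0$ if $Z$ is a
local martingale.

Next we introduce the determinant. If $X\in\Sp_2$ and
$0\le\Re X\in\Sp_1$, set, for $\lambda>0$,
\[
 \Phi_X(\lambda)=\log\det{}_2(I+X/\lambda)+\lambda^{-1}\tr\Re X
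 =\lim_n\log\det(I+P_nXP_n/\lambda),
\]
where $P_n\uparrow I$ are finite-rank orthogonal projections. For
$S\ge0$ and skew-adjoint $A$,
\[
 \Phi_S(\lambda)=\sum_j\log\Bigl(1+\frac{s_j(S)}\lambda\Bigr),\qquad
 \Phi_A(\lambda)=\frac12\sum_j\log\Bigl(1+\frac{s_j(A)^2}{\lambda^2}\Bigr).
\]
If $S\ge0$ is bounded and invertible, the identity
$(S+A)^*S^{-1}(S+A)=S+A^*S^{-1}A$ gives
\begin{equation}\label{eq:real-inverse}
 0\le\Re(S+A)^{-1}=(S+A^*S^{-1}A)^{-1}\le S^{-1}.
\end{equation}
Consequently, for $0\le S\in\Sp_1$,
\begin{equation}\label{eq:det-order}
 \Phi_{\Re X}\le\Phi_X\le\Phi_{X+S}\le\Phi_X+\Phi_S.
\end{equation}
It suffices to check this in finite dimensions. The first inequality
holds because $\det(\lambda+X)/\det(\lambda+\Re X)$ is the determinant
of the identity plus a real skew matrix. The other two follow by
integrating
$0\le\tr((\lambda+X+vS)^{-1}S)\le\tr((\lambda+vS)^{-1}S)$ over
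$0\le v\le1$.

For $\varepsilon>0$ put $K^\varepsilon_t=K_t+\varepsilon Q_t$ and
$G_t=(\lambda+K^\varepsilon_t)^{-1}$. Then
$dK^\varepsilon=M\otimes dM+(\frac12+\varepsilon)\,dQ$. The first
derivative of $\log\det$ in the direction $M\otimes h$ is
$\langle GM,h\rangle$, and the second is $-\langle GM,h\rangle^2$.
It\^o's formula therefore gives
\begin{equation}\label{eq:ito}
 \begin{gathered}
 \Phi_{K^\varepsilon_t}(\lambda)=N_t(\lambda)-\tfrac12[N]_t(\lambda)
     +(\tfrac12+\varepsilon)J^\varepsilon_t(\lambda),\\
 N_t=\int_0^t\langle GM,dM\rangle,\qquad
 [N]_t=\int_0^t\langle dQ\,GM,GM\rangle,\qquad
 J^\varepsilon_t=\int_0^t\tr(G\,dQ).
 \end{gathered}
\end{equation}
In infinite dimensions, apply the formula to $P_nM$ and let
$n\to\infty$; the resolvents converge in operator norm, uniformly in
time. All terms other than $N$ are jointly continuous in $(t,\lambda)$,
so \eqref{eq:ito} defines a jointly continuous version of $N$.
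By \eqref{eq:real-inverse}, $0\le\Re G\le(\lambda+\varepsilon Q)^{-1}$,
and hence
\begin{equation}\label{eq:J-upper}
 0\le J^\varepsilon_t(\lambda)\le\varepsilon^{-1}\Phi_{\varepsilon Q_t}(\lambda)
 \le V_T/\lambda.
\end{equation}
For $0<\delta\le1/2$, the exponential martingale inequality gives
\begin{equation}\label{eq:xi}
 \xi(\lambda):=\sup_t\bigl(|N_t(\lambda)|-\delta[N]_t(\lambda)\bigr),
 \qquad \mathbb P\{\xi(\lambda)>x\}\le2e^{-2\delta x}.
\end{equation}
By Fubini and Borel--Cantelli, the following holds almost surely for all
rational $\varepsilon,\delta$: the function $\xi$ belongs to $L^m(0,2)$
for every finite $m$, and $\xi(2^{-l})=O(\log l)$ as $l\to\infty$.
The proofs of (i)--(iv) are pathwise on this event, and
$\varepsilon,\delta,\eta$ are always rational there.
Equations \eqref{eq:det-order}--\eqref{eq:xi} yield
\begin{equation}\label{eq:upper}
 \Phi_{A_t}\le\Phi_{K_t}\le\Phi_{K_t^\varepsilon}
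 \le(\tfrac12+\varepsilon)J^\varepsilon_t+\xi
 \le\Bigl(1+\frac1{2\varepsilon}\Bigr)\Phi_{\varepsilon Q_t}+\xi.
\end{equation}
For $\varepsilon=1/2$ the right side is at most $2\Phi_{Q_T}+\xi$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
If $Q_T=0$, then $M=0$ and $L=\mathcal E$. Otherwise
$\Phi_{Q_T}(2^{-l})$ grows at least linearly in $l$, so \eqref{eq:upper}
gives $\sup_t\Phi_{A_t}\le3\Phi_{Q_T}$ at all small dyadic points.
We have $n_{A_t}\le3\Phi_{A_t}$, $n_{Q_t-Q_s}\le n_{Q_T}\le2\Phi_{Q_T}$,
and $\Phi_{Q_T}(\lambda/a)\le a\Phi_{Q_T}(\lambda)$ for $a\ge1$.
Also $n_{\mathcal E_{s,t}}(\lambda)=o(\lambda^{-p})$ uniformly, by
\eqref{eq:reduction} with a smaller exponent. Now \eqref{eq:count}
follows from \eqref{eq:sv} and \eqref{eq:reduction}.

The left side of \eqref{eq:count} is the counting function of the
envelope $\bar s_j=\sup_{\Delta_T}s_j(L_{s,t})$, and
\[
 s_j(L_{s,t}-L_{s',t'})\le
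 \min\bigl\{\|L_{s,t}-L_{s',t'}\|,\ 2\bar s_{\lceil j/2\rceil}\bigr\}.
\]
Since $\lambda\Phi_{Q_T}(\lambda)\to0$, we get $j\bar s_j\to0$, and $L$
is continuous in $\Sp^0_{1,\infty}$. Similarly, integrating
\eqref{eq:count}, taken with a smaller exponent, and using dominated
convergence, we find for $2/3<p\le1$ that
\begin{equation}\label{eq:continuity}
 \int_0^1\Phi_{Q_T}(\lambda)\lambda^{p-1}\,d\lambda<\infty
 \ \Longrightarrow\ \bar s\in\ell^p
 \ \Longrightarrow\ L\in C(\Delta_T;\Sp_p).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Fix $2/3<p<1$, and define
\[
 \cT f=\int_0^\infty f(\lambda+\mu)\lambda^{p-1}\,d\lambda,
 \qquad 0<\mu\le1.
\]
In this proof $O(1)$ is a pathwise bound that is uniform in $t$ and
$\mu$. We show that there are deterministic constants
$0<c_p\le C_p<\infty$, both tending to $1/2$ as $p\uparrow1$, such that
\begin{equation}\label{eq:master}
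 c_p\,\cT\Phi_{Q_t}-O(1)\le\cT\Phi_{A_t}\le C_p\,\cT\Phi_{Q_t}+O(1).
\end{equation}
Time subscripts are omitted below.

\step{Step 1: the It\^o correction.}
Let $X$ be bounded with $\Re X\ge\frac12u\otimes u$, and let $w\in H$.
Write $G=(z+X)^{-1}$, $a(z)=\langle Gw,w\rangle$ and
$b(z)=\langle Gu,w\rangle$, the inner product being linear in its first
argument. From $G+G^*=2G(\Re z+\Re X)G^*$ we get
\begin{equation}\label{eq:ab}
 2\Re a(z)\ge2(\Re z)\|G^*w\|^2+|b(z)|^2.
\end{equation}
Suppose that $\Re X\ge\mu+\frac12u\otimes u$. Then $a$ and $b$ are
holomorphic near the closed right half-plane, real on the positive axis,
and $O(1/|z|)$ at infinity. For $f=a$ and $f=b^2$, Cauchy's theorem gives
\[
 \int_0^\infty f(iy)y^{p-1}\,dy
 =e^{-i\pi p/2}\int_0^\infty f(\lambda)\lambda^{p-1}\,d\lambda.
\]
Take the modulus for $f=b^2$ and the real part for $f=a$. With
\eqref{eq:ab}, this yields
\[
 \int_0^\infty b(\lambda)^2\lambda^{p-1}d\lambda
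 \le\int_0^\infty|b(iy)|^2y^{p-1}dy
 \le2\int_0^\infty\Re a(iy)\,y^{p-1}dy
 =2\cos\frac{\pi p}2\int_0^\infty a(\lambda)\lambda^{p-1}d\lambda.
\]
This is an inequality between quadratic forms in $w$. We apply it with
$X=\mu+K^\varepsilon$ and $u=M$, and integrate against the positive
operator measure $dQ$. The result is
\begin{equation}\label{eq:rotation}
 \cT[N]\le2\cos(\pi p/2)\,\cT J^\varepsilon.
\end{equation}

The range $\lambda>1$ contributes $O(1)$ to $\cT\Phi_{K^\varepsilon}$,
$\cT J^\varepsilon$ and $\cT[N]$. Indeed, all three functions are
$O(1/\lambda)$ there, by \eqref{eq:det-order}, \eqref{eq:J-upper} and the
bound $[N]\le2J^\varepsilon$ from \eqref{eq:ab}. H\"older's inequality
gives $\int_0^1\xi(\lambda+\mu)\lambda^{p-1}d\lambda=O(1)$.
Thus \eqref{eq:ito} and \eqref{eq:rotation} imply
\begin{equation}\label{eq:drift}
 \gamma\,\cT J^\varepsilon-O(1)\le\cT\Phi_{K^\varepsilon}
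 \le(\tfrac12+\varepsilon)\cT J^\varepsilon+O(1),\qquad
 \gamma=\tfrac12-(1+2\delta)\cos\frac{\pi p}2.
\end{equation}
Because $p>2/3$, we have $\gamma>0$ for small $\delta$.

\step{Step 2: changing $\varepsilon$.}
Put $r=\sqrt{1-p}$ and $\varphi=\pi r/2$; note that $r<p$. Let $X=S+A$
and $X'=S'+A$ be bounded, with $A$ skew-adjoint and
$\mu\le S\le S'\le\kappa S$. We claim that
\begin{equation}\label{eq:powers}
 \Re (X')^{p-1}\le\kappa^r\sec^4\varphi\;\Re X^{p-1}.
\end{equation}
By \eqref{eq:real-inverse},
$\Re(\lambda+X')^{-1}\le\kappa\Re(\lambda+X)^{-1}$ for $\lambda\ge0$.
Put $Y=X^r$ and $Y'=(X')^r$. The formula
\begin{equation}\label{eq:fractional}
 X^{-\beta}=\frac{\sin\pi\beta}\pi\int_0^\infty
 \lambda^{-\beta}(\lambda+X)^{-1}\,d\lambda,\qquad0<\beta<1,
\end{equation}
then gives $\Re(Y')^{-1}\le\kappa\Re Y^{-1}$. By Kato's theorem
\cite{Kato}, $\Re Y\ge\mu^r$ and the numerical range of $Y$ lies in the
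sector $|\arg z|\le\varphi$. Hence, if $\lambda+Y=S_0+A_0$ is the
decomposition into symmetric and skew parts, then
$A_0^*S_0^{-1}A_0\le\tan^2\varphi\,S_0$. Equations
\eqref{eq:real-inverse} and \eqref{eq:fractional} now give
\[
 \cos^2\varphi\,(\Re Y)^{-\beta}\le\Re Y^{-\beta}\le(\Re Y)^{-\beta},
 \qquad0<\beta\le1,
\]
and the same holds for $Y'$. Since $x\mapsto x^r$ is operator monotone,
\[
 \Re(Y')^{-r}\le(\Re Y')^{-r}
 \le\bigl(\kappa\sec^2\varphi\,\Re Y^{-1}\bigr)^r
 \le\kappa^r\sec^{2r}\varphi\,(\Re Y)^{-r}
 \le\kappa^r\sec^4\varphi\,\Re Y^{-r}.
\]
This is \eqref{eq:powers}, as $r^2=1-p$. By \eqref{eq:fractional},
$\cT J^\varepsilon=\frac\pi{\sin\pi p}\int\tr((\mu+K^\varepsilon)^{p-1}dQ)$.
Taking $X=\mu+K^\varepsilon$ and $X'=\mu+K^\eta$, we conclude that
\begin{equation}\label{eq:change}
 \cT J^\eta\le(\eta/\varepsilon)^r\sec^4\varphi\;\cT J^\varepsilon,
 \qquad0<\varepsilon\le\eta.
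\end{equation}

\step{Step 3: absorption.}
For $c>0$,
\[
 \cT\Phi_{cQ}=\frac\pi{p\sin\pi p}\sum_k\bigl((cq_k+\mu)^p-\mu^p\bigr)<\infty.
\]
Since $(q+\mu)^p-\mu^p$ decreases in $\mu$, this is at most
$c^p\cT\Phi_Q$ when $c\le1$, and at least $c^p\cT\Phi_Q$ when $c\ge1$.
Let $\varepsilon\le1\le\eta$. By \eqref{eq:det-order} and
\eqref{eq:drift},
$\eta^p\cT\Phi_Q\le\cT\Phi_{K^\eta}\le(\frac12+\eta)\cT J^\eta+O(1)$.
Hence \eqref{eq:change} gives
\begin{equation}\label{eq:J-lower}
 \cT J^\varepsilon\ge d\,\cT\Phi_Q-O(1),\qquad
 d=\frac{\eta^p}{\frac12+\eta}\Bigl(\frac\varepsilon\eta\Bigr)^r\cos^4\varphi.
\end{equation}
On the other hand, \eqref{eq:det-order} gives
\begin{equation}\label{eq:split}
 0\le\Phi_{K^\varepsilon}(\lambda)-\Phi_A(\lambda)
 \le\Phi_{\varepsilon Q}(\lambda)+\log\bigl(1+\|M\|^2/(2\lambda)\bigr),
\end{equation}
so $\cT\Phi_{K^\varepsilon}\le\cT\Phi_A+\varepsilon^p\cT\Phi_Q+O(1)$.
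Together with \eqref{eq:drift} and \eqref{eq:J-lower}, this proves the
lower bound in \eqref{eq:master} with the constant
$\gamma d-\varepsilon^p$. That constant is positive for small
$\varepsilon$, because $r<p$. The upper bound, with the constant
$(1+\frac1{2\varepsilon})\varepsilon^p$, follows from
\eqref{eq:J-upper} and \eqref{eq:drift}. As $p\uparrow1$ with the other
parameters fixed, the two constants tend to
$\eta/(1+2\eta)-\varepsilon$ and $\frac12+\varepsilon$. We can therefore
choose the parameters, depending on $p$, so that $c_p,C_p\to1/2$.

Finally let $\mu\downarrow0$ in \eqref{eq:master}. By monotone
convergence and scaling, $\cT\Phi_{A_t}$ and $\cT\Phi_{Q_t}$ tend to
positive multiples of $\|A_t\|_p^p$ and $\|Q_t\|_p^p$. Thus
$A_t\in\Sp_p$ if and only if $Q_t\in\Sp_p$. By \eqref{eq:reduction},
these conditions imply $L_{0,t}\in\Sp_p$. Conversely, the skew part of
$L_{0,t}$ differs from $A_t$ by an element of $\Sp_p$. The continuity
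statement follows from \eqref{eq:continuity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Fix $t$. By \eqref{eq:sv} and \eqref{eq:reduction} it suffices to treat
$A=A_t$. Part~(i), applied to $M$, gives $s_j(A)\le C/j$ for some finite
$C$. Thus $f=\Phi_A$ and $f=\Phi_Q$ both satisfy $0\le f(x)\le C'/x$ for
all $x>0$. For $0<\nu<1$, Fubini's theorem gives
\[
 \int_\nu^1(\cT f)\,\mu^{-p}\,d\mu
 =\int_\nu^\infty f(x)\int_{\nu/x}^{\min\{1,1/x\}}(1-v)^{p-1}v^{-p}\,dv\,dx
 =\frac\pi{\sin\pi p}\int_\nu^1f(x)\,dx+O(1).
\]
Indeed, the inner integral is $O(x^{p-1})$ for $x>1$, and equals
$\pi/\sin\pi p+O((\nu/x)^{1-p})$ for $x\le1$. Integrating
\eqref{eq:master} in this way, we obtain for every $p\in(2/3,1)$
\begin{equation}\label{eq:integrated}
 c_p\int_{1/n}^1\Phi_Q-O(1)\le\int_{1/n}^1\Phi_A
 \le C_p\int_{1/n}^1\Phi_Q+O(1),\qquad n\to\infty.
\end{equation}

We evaluate the integrals. We have
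$\int_0^\infty\frac12\log(1+s^2/x^2)\,dx=\pi s/2$. In
$\int_{1/n}^\infty\Phi_A$, the indices $j>n$ contribute at most
$n\sum_{j>n}s_j(A)^2=O(1)$. For the indices $j\le n$, the omitted range
$x<1/n$ contributes at most
\[
 \int_0^{1/n}\sum_{j\le n}\log\Bigl(1+\frac C{jx}\Bigr)dx
 \le\int_0^1\!\!\int_0^1\log\Bigl(1+\frac C{vy}\Bigr)dv\,dy<\infty.
\]
Since also $\int_1^\infty\Phi_A<\infty$,
\[
 \int_{1/n}^1\Phi_A=\frac\pi2\sum_{j\le n}s_j(A)+O(1).
\]
For $0<q\le1$, splitting at $x=q$ gives
$\int_{1/n}^1\log(1+q/x)\,dx=q\log\min\{1/q,n\}+O(q)$.
Now $q_k\le V_T/k$. Moreover, for any $\delta>0$, the indices with
$q_k<k^{-1-\delta}$ have $\sum q_k\log(1/q_k)<\infty$. With
$E_n=\sum_kq_k\log\min\{k,n\}$, it follows that
\[
 E_n-O(1)\le\int_{1/n}^1\Phi_Q\le(1+\delta)E_n+O(1).
\]
By \eqref{eq:integrated}, $A$ is trace class exactly when $E_n$ is
bounded. If $E_n\to\infty$, divide by $E_n$, and then let
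$p\uparrow1$ and $\delta\downarrow0$ to get the asymptotic formula.
Continuity follows from \eqref{eq:continuity} with $p=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iv)}]
Fix $t$, and put $\lambda_j=\tau_j/j$ and
$\ell(\lambda)=\lambda\Phi_Q(\lambda)$. The function $\ell$ is
nondecreasing and bounded. We use Karamata's theorem and Potter's bounds
for slowly varying functions \cite[Chapter~1]{BGT}.
From $jq_{2j}\le\tau_j-\tau_{2j}$ we get $q_j=o(\lambda_j)$, and hence
$\sum_{k\le j}\sqrt{q_k}=o(j\sqrt{\lambda_j})$. Fix $c>0$. In the sum
defining $\ell(c\lambda_j)$, the indices $k>j$ contribute
$(1+o(1))\tau_j$. The indices $k\le j$ contribute $o(\tau_j)$, because
$\log(1+x)\le\sqrt x$. Thus
\begin{equation}\label{eq:ell}
 \ell(c\lambda_j)\sim\tau_j\qquad(c>0),
\end{equation}
and $\ell$ varies slowly at zero.

Return to \eqref{eq:ab} for real $z=\lambda>0$. It gives
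$\lambda\|G^*w\|^2\le a-b^2/2$, and we also have $\lambda\|Gw\|^2\le a$.
Hence $-\lambda a'=\lambda\langle Gw,G^*w\rangle\le a-b^2/4$, that is,
$b^2\le4(\lambda a)'$. Fix $0<\varepsilon\le1$ and put
$h(\lambda)=\lambda J^\varepsilon(\lambda)$. Integration against $dQ$ and
\eqref{eq:J-upper} give
\begin{equation}\label{eq:h}
 0\le[N](\lambda)\le4h'(\lambda),\qquad h(\lambda)\le\ell(\lambda/\varepsilon).
\end{equation}
We claim that $h\sim\ell$ at zero. By dominated convergence,
$\cT\Phi_Q\sim\frac\pi{\sin\pi p}\mu^{p-1}\ell(\mu)\to\infty$ as
$\mu\downarrow0$. For $R>1$, \eqref{eq:h} gives
\[
 \mu^{1-p}\cT J^\varepsilon\le\frac\pi{\sin\pi p}h(R\mu)
 +\int_{R-1}^\infty\ell\bigl(\mu(1+y)/\varepsilon\bigr)\frac{y^{p-1}}{1+y}\,dy.
\]
Insert both estimates into \eqref{eq:J-lower} and divide by $\ell(\mu)$.
Letting $\mu\downarrow0$ and then $R\to\infty$ shows that
$\liminf h/\ell\ge d$. As $p\uparrow1$ and then $\eta\to\infty$, we have
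$d\to1$. Together with \eqref{eq:h}, this proves the claim.

For $c>1$ and $\lambda\downarrow0$, we now have
\[
 \int_\lambda^{c\lambda}[N]\le4\bigl(h(c\lambda)-h(\lambda)\bigr)=o(\ell(\lambda)),
 \qquad\int_\lambda^{c\lambda}\xi=O(\sqrt\lambda)=o(\ell(\lambda)).
\]
So \eqref{eq:ito} gives
$\int_\lambda^{c\lambda}\Phi_{K^\varepsilon}\sim(\frac12+\varepsilon)\ell(\lambda)\log c$.
Since $\lambda\Phi_{\varepsilon Q}(\lambda)\sim\varepsilon\ell(\lambda)$
and $\varepsilon$ is arbitrary, \eqref{eq:split} yields
$\int_\lambda^{c\lambda}\Phi_A\sim\frac12\ell(\lambda)\log c$.
As $\Phi_A$ is monotone, letting $c\downarrow1$ gives
$2\Phi_A(\lambda)\sim\ell(\lambda)/\lambda$.

The Valiron--Titchmarsh theorem \cite[Chapter~7]{BGT} states that if
$x_j>0$ and $\sum_j\log(1+z/x_j)\sim\sqrt z\,l(z)$ as $z\to\infty$, with
$l$ slowly varying, then $\#\{j:x_j\le z\}\sim\sqrt z\,l(z)/\pi$.
Taking $x_j=s_j(A)^{-2}$, we get
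$n_A(\lambda)\sim\ell(\lambda)/(\pi\lambda)$. By \eqref{eq:ell},
$n_A(c\lambda_j)\sim j/(\pi c)$ for every $c>0$, so
$s_j(A)\sim\lambda_j/\pi$. The remaining terms in \eqref{eq:reduction}
have singular values $o(\lambda_j)$. By \eqref{eq:sv} they do not change
this asymptotic formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(v)}]
Fix $0<p\le2/3$. We first construct finite-dimensional local martingales
$M=\int w\,dB$ on $[0,\infty)$, where $B$ is a scalar Brownian motion and
$w$ is constant between consecutive stopping times. The eigenvalues $k$
of $K_t$, counted with algebraic multiplicity, will stay in
$[0,\infty)$. Put $F_t=\sum k^p$. Integrating
$\Phi_{A_t}\le\Phi_{K_t}=\sum\log(1+k/\lambda)$ against
$\lambda^{p-1}d\lambda$ gives the first of the bounds
\begin{equation}\label{eq:F}
 \|A_t\|_p^p\le CF_t,\qquad\|M_t\|^2=2\tr K_t\le2F_t^{1/p}.
\end{equation}
Here and below, $c,C>0$ depend only on $p$. We shall keep $F$ bounded
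while its mass visits many disjoint ranges of scales. By
\eqref{eq:upper}, each visit forces a contribution to $\|Q\|_p^p$.

\step{Step 1: moves along a line.}
Let $u$ and $K$ be the current values of $M_t$ and $K_t$, so that
$K+K^*=u\otimes u$. If $M$ moves along a line to $u+hw$, then $K$ becomes
$K_h=K+h(u+\frac h2w)\otimes w$, and
\begin{equation}\label{eq:move}
 \frac{\det(\lambda+K_h)}{\det(\lambda+K)}
 =1+h\bigl\langle u+\tfrac h2w,(\lambda+K^*)^{-1}w\bigr\rangle.
\end{equation}
If $w$ is a unit vector orthogonal to all directions used so far, the
ratio is $1+h^2/(2\lambda)$. One zero eigenvalue then becomes $h^2/2$,
and the others are unchanged. By stopping $B$ suitably we can therefore
\emph{create} any prescribed positive eigenvalue.

Next let $k_1,\dots,k_m$ be distinct positive eigenvalues, with
$K^*w_i=k_iw_i$ and $w_i\ne0$. Then
$\langle u,w_i\rangle\langle u,w_j\rangle=(k_i+k_j)\langle w_i,w_j\rangle$.
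In particular, we may normalize so that $\langle u,w_i\rangle=1$. For
$w=\sum b_iw_i$, the ratio \eqref{eq:move} is
\[
 1+\sum_i\frac{c_i}{\lambda+k_i},\qquad
 c_i=hb_i+\frac{h^2}2\,b_i\sum_j\frac{b_j}{k_i+k_j}.
\]
Thus one copy of each $k_i$ is replaced by a number $k_i(h)$ depending
only on $(k_j,b_j)_j$ and $h$, and the rest of the spectrum is unchanged.
If $m=1$, then $k_1(h)=(\sqrt{k_1}+hb_1/(2\sqrt{k_1}))^2$. We can
therefore \emph{round} a single eigenvalue, by running its square root as
a Brownian motion until it reaches a prescribed discrete set.
For general $m$ and small $|h|$, the $k_i(h)$ are real and positive, and
solving $\sum_jc_j/(k-k_j)=1$ near $k_i$ gives
\[
 k_i(h)=k_i+c_i+c_i\sum_{j\ne i}\frac{c_j}{k_i-k_j}+O(|h|^3).
\]
Run $B$ until its increment reaches $\pm h$. For $\phi\in C^3$, Taylor's
formula and symmetrization in $i,j$ give
\begin{equation}\label{eq:generator}
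 \begin{gathered}
 \E\sum_i\bigl(\phi(k_i(\pm h))-\phi(k_i)\bigr)
 =h^2\sum_{i,j}b_ib_j\Gamma_\phi(k_i,k_j)+O(h^3),\\
 \Gamma_\phi(k,k')=\frac{\phi'(k)-\phi'(k')}{2(k-k')}
                  +\frac{\phi'(k)+\phi'(k')}{4(k+k')},
 \end{gathered}
\end{equation}
where $\Gamma_\phi$ is extended continuously to the diagonal.

\step{Step 2: the mean effect of a wide move.}
Fix a smooth function $g\ge0$, $g\not\equiv0$, supported in $[-1,1]$.
Put $\theta=g^2*g$, which is supported in $[-2,2]$. For an integer
$W\ge1$ and $\psi\in C_c^\infty(\mathbb R)$, let
$\phi(k)=k^p\psi(W^{-1}\log k)$ and
\[
 \mathcal D_W\psi=\iint e^{(1-p/2)(x+\tilde x)}g(x/W)g(\tilde x/W)\,
 \Gamma_\phi(e^x,e^{\tilde x})\,dx\,d\tilde x.
\]
Write $\alpha=1-p$ and $\chi(x)=p\psi(x/W)+W^{-1}\psi'(x/W)$, so that
$\phi'(e^x)=e^{-\alpha x}\chi(x)$. With $x=z+v$ and $\tilde x=z-v$,
\begin{align*}
 e^{(2-p)z}\Gamma_\phi(e^x,e^{\tilde x})
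 &=\frac{e^{-\alpha v}\chi(z+v)-e^{\alpha v}\chi(z-v)}{4\sinh v}
  +\frac{e^{-\alpha v}\chi(z+v)+e^{\alpha v}\chi(z-v)}{8\cosh v}\\
 &=\chi(z)\sigma_\alpha(v)-\chi'(z)\partial_\alpha\sigma_\alpha(v)
  +O\bigl(W^{-2}(1+v^2)e^{-p|v|}\bigr),
\end{align*}
where the implied constant is controlled by $\|\psi\|_{C^3}$, and
\[
 \sigma_\alpha(v)=\frac{\cosh\alpha v}{4\cosh v}-\frac{\sinh\alpha v}{2\sinh v},
 \qquad
 \Sigma(\alpha):=\int_{\mathbb R}\sigma_\alpha(v)\,dv
 =\frac{\pi\bigl(1-2\sin(\pi\alpha/2)\bigr)}{4\cos(\pi\alpha/2)}.
\]
Also $g(x/W)g(\tilde x/W)=g(z/W)^2+O(v^2/W^2)$, and only $|z|\le W$
contributes. Since $dx\,d\tilde x=2\,dz\,dv$,
\begin{equation}\label{eq:mean-field}
 \mathcal D_W\psi=2pW\Sigma(\alpha)\int g^2\psi
 +2\bigl(\Sigma(\alpha)-p\Sigma'(\alpha)\bigr)\int g^2\psi'
 +O\bigl(\|\psi\|_{C^3}/W\bigr).
\end{equation}
If $p<2/3$, then $\Sigma(\alpha)<0$, and we put $f=g$. If $p=2/3$, then
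$\Sigma(\alpha)=0$ and $\Sigma'(\alpha)=-\pi^2/4$, and we put
$f(y)=\int_{y-6}^yg$. In both cases $f\ge0$ is supported in $[-1,7]$.
Let $\psi_y=f(y-\cdot)$, and let $\phi_y$ be the corresponding $\phi$.
By \eqref{eq:mean-field}, uniformly in $y\in\mathbb R$ as $W\to\infty$,
\begin{equation}\label{eq:limits}
 \frac{\mathcal D_W\psi_y}{2pW|\Sigma(\alpha)|}\to-\theta(y)\quad(p<2/3),
 \qquad
 \frac3{\pi^2}\mathcal D_W\psi_y\to\theta(y-6)-\theta(y)\quad(p=2/3).
\end{equation}
Both limits are at most $\theta(y-6)-\theta(y)$.

\step{Step 3: an operation on a lattice.}
Fix an integer $n\ge1$. We make four choices in turn. First choose $W$
large. Second, choose a large integer $l$, let $x_1,\dots,x_m$ be the
points of $l^{-1}\mathbb Z\cap[-W,W]$, and set
\[
 k_i=e^{x_i},\qquad b_i=l^{-1}e^{(1-p/2)x_i}g(x_i/W).
\]
The double sum in \eqref{eq:generator} for $\phi_y$ is then a Riemann sum
for $\mathcal D_W\psi_y$. Third, choose $h$ small. Fourth, choose a fine
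lattice $\mathbb L=\varrho\mathbb Z$ containing $l^{-1}\mathbb Z$.
We call $x\in\mathbb L$ the \emph{site} of the eigenvalue $e^x$.
Perform the move of \eqref{eq:generator}, and then round each of the $m$
new eigenvalues to $e^{\mathbb L}$. This gives random sites $x_i'$ with
$|x_i'-x_i|\le1$. Rounding changes the left side of \eqref{eq:generator}
by $O(\varrho)$, and all the approximations are uniform in $y$.
By \eqref{eq:limits}, the choices can be made so that, for some $c_0>0$,
\begin{equation}\label{eq:test}
 c_0\,\E\sum_i\bigl(\phi_y(e^{x_i'})-\phi_y(e^{x_i})\bigr)
 \le\theta(y-6)-\theta(y)+\frac1n,\qquad y\in\mathbb R.
\end{equation}
We also take $\varrho$ so small that
$\sum_{x\in\mathbb L}\theta(x/W)\ge\frac W{2\varrho}\int\theta$.

Multiplying every $k_i$ and $b_i$ by $e^z$, with $z\in\mathbb L$,
translates all the sites $x_i,x_i'$ by $z$. An \emph{operation} consists
of choosing $z\in\mathbb L$ independently, with probability proportional
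to $e^{-pz}f(z/W)$, and performing the translated move and roundings.
Let $\zeta(x)$ be the resulting change in the number of eigenvalues at
the site $x$. Its law does not depend on the past, provided the required
eigenvalues are present. It vanishes outside $[-3W,9W]$. Moreover,
\[
 e^{px}\sum_{z\in\mathbb L}e^{-pz}f(z/W)
 \sum_i\bigl(\mathbb P\{z+x_i'=x\}-\mathbf1_{\{z+x_i=x\}}\bigr)
 =\E\sum_i\bigl(\phi_{x/W}(e^{x_i'})-\phi_{x/W}(e^{x_i})\bigr).
\]
Put $\theta_a(x)=\theta(x/W-6a)$ and $U_a=[(6a-3)W,(6a+9)W]$.
Then \eqref{eq:test} gives $c_1>0$ such that
\begin{equation}\label{eq:transport}
 c_1e^{px}\,\E\zeta(x)\le\theta_1(x)-\theta_0(x)+n^{-1}\mathbf1_{U_0}(x),
 \qquad x\in\mathbb L.
\end{equation}

\step{Step 4: a finite-dimensional martingale.}
Let $R$ be large, with all previous choices fixed. Let $\nu(x)$ be
$R^{-1}e^{px}$ times the current number of eigenvalues at the site $x$.
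Start from $M=0$ and run the following stages, for $a=0,\dots,n-1$.
First create as few eigenvalues as are needed to make $\nu\ge\theta_a$,
and call the resulting time $t_a$. Then perform
$R_a=\lfloor c_1Re^{-6apW}\rfloor$ operations, translated by $6aW$.
Before each operation, create those of its $m$ required eigenvalues that
are missing. After the last stage, stop. The number of moves is bounded
and each has finitely many outcomes. Thus the construction is measurable,
fits in a finite dimension, and ends at a finite time.

Consider one stage and one site $x$, and let $S_j$ be the sum of the
changes at $x$ caused by the first $j$ operations. These changes are
independent, identically distributed and bounded. An operation for which
an eigenvalue had to be created at $x$ leaves at most $m$ eigenvalues
there. Hence the number at $x$ after $j$ operations is at most
\[
 \max\Bigl\{(\text{number at time }t_a)+S_j,\ \
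            m+\max_{i\le j}(S_j-S_i)\Bigr\}.
\]
By the law of large numbers, $\max_{j\le R_a}|S_j-\E S_j|=o(R)$ in
probability. By \eqref{eq:transport}, for $0\le i\le j\le R_a$,
\[
 R^{-1}e^{px}\,\E(S_j-S_i)\le\frac{j-i}{R_a}
 \bigl(\theta_{a+1}-\theta_a+n^{-1}\mathbf1_{U_a}\bigr)(x)+o(1).
\]
Only finitely many sites are involved, and they do not depend on $R$.
Put $e_a=n^{-1}\sum_{a'<a}\mathbf1_{U_{a'}}$. Induction on $a$ now shows
that, with errors $o(1)$ in probability,
\[
 \nu\le\theta_a+e_a+o(1)\ \text{ at time }t_a,\qquad
 \nu\le\theta_a+\theta_{a+1}+e_{a+1}+o(1)\ \text{ after each operation of stage }a.
\]
The eigenvalues that move or are created for one operation contribute an
amount to $F$ that is bounded independently of $R$. During the initial
creations of a stage, $F$ stays below $F_{t_a}$. Each $U_a$ contains at
most $13W/\varrho$ sites. With $\Lambda=RW/\varrho$, we conclude that
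\begin{equation}\label{eq:small-F}
 \mathbb P\bigl\{\sup\nolimits_tF_t\le C\Lambda\bigr\}\to1
 \qquad(R\to\infty).
\end{equation}

At time $t_a$, the eigenvalues in $[e^{(6a-2)W},e^{(6a+2)W}]$ satisfy
$\sum k^p\ge R\sum_x\theta_a(x)\ge c\Lambda$. The intervals
$U_a'=[e^{(6a-2)W},2e^{(6a+2)W}]$ are disjoint. Integrating
$\log(1+k/\lambda)$ over $[k,2k]$ for each of these eigenvalues gives
\[
 \int_{U_a'}\Phi_{K_{t_a}}(\lambda)\lambda^{p-1}\,d\lambda\ge c\Lambda.
\]
By \eqref{eq:upper} with $\varepsilon=\delta=1/2$, we have
$\Phi_{K_{t_a}}\le2\Phi_{Q_\infty}+\xi$. By \eqref{eq:xi},
$\E\xi(\lambda)\le2$ whatever the martingale, so the integral of
$\xi(\lambda)\lambda^{p-1}$ over $\bigcup_{a<n}U_a'$ is $o(R)$ in
probability. Summing over $a$, we obtain
\begin{equation}\label{eq:large-Q}
 \mathbb P\bigl\{\|Q_\infty\|_p^p\ge cn\Lambda\bigr\}\to1
 \qquad(R\to\infty).
\end{equation}
The constants $c,C$ in \eqref{eq:small-F} and \eqref{eq:large-Q} do not
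depend on $n$.

\step{Step 5: concatenation.}
For $i\ge1$, take $n=4^i$, and take $R$ so large that the events in
\eqref{eq:small-F} and \eqref{eq:large-Q} both occur with probability at
least $1-2^{-i}$. Multiply the martingale by a constant so that the bound
$C\Lambda$ becomes $2^{-i-1}$, and stop it if $F$ reaches $2^{-i}$.
By \eqref{eq:F}, this gives a bounded martingale $M^{(i)}$ with
\[
 \sup_tF^{(i)}_t\le2^{-i},\qquad
 \mathbb P\bigl\{\|[M^{(i)}]_\infty\|_p^p\ge c\,2^i\bigr\}\ge1-2^{-i}.
\]
Take these martingales independent, with values in mutually orthogonal
subspaces of $H$. By a deterministic time change, run $M^{(i)}$ during
$[T(1-2^{1-i}),T(1-2^{-i})]$. By \eqref{eq:F}, the sum
$M=\sum_iM^{(i)}$ converges uniformly to a bounded continuous martingale.
Its terminal bracket is the direct sum of the terminal brackets of the
$M^{(i)}$. By Borel--Cantelli, $[M]_T\notin\Sp_p$ a.s.

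Let $P_j$ project onto the first $j$ subspaces, and put
$P_j^\perp=I-P_j$. For $t<T$, the self-integral of $P_j^\perp M$ is a
finite block triangular matrix whose diagonal blocks are the
self-integrals of the $M^{(i)}$ with $i>j$. Its spectrum is the union of
theirs, so \eqref{eq:F} gives
\[
 \|P_j^\perp A_tP_j^\perp\|_p^p\le C\,2^{-j}.
\]
By Fatou's lemma this also holds at $t=T$. The difference
$A_t-P_j^\perp A_tP_j^\perp$ has bounded rank and is continuous in
$\Sp_2$, hence in $\Sp_p$. Therefore $A\in C([0,T];\Sp_p)$. Finally,
$A^M_{s,t}$ and $\II^M_{s,t}$ differ from $A_t-A_s$ by continuous
operators of rank at most two. This proves part~(v).
\end{proof}

\section*{Declaration of AI use}
The proofs and the text of this paper were produced by an AI system.
They have not been independently refereed.

\end{document}
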